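\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lop}{\mathfrak{L}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\R^N}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dr}{\,\frac{\mathrm{d}r}{r}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Qi}{Q^{\mathrm{i}}}
\newcommand{\Qb}{Q^{\mathrm{b}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

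\title[Asymptotics of every order for Gagliardo seminorms]{Asymptotics of every order for the $W^{s,p}$ Gagliardo seminorms as $s\to1^-$, in the whole space and on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\in[1,\infty)$ we expand the energy $(1-s)|u|^p_{W^{s,p}}$ in powers of $1-s$ and show that the remainders of all orders converge in the sense of Mosco. We treat both the seminorm on $\RN$ and the seminorm on a bounded locally uniform domain, for instance a Lipschitz one. Compactness holds in the strong $W^{1,p}$ topology, or for strict convergence in $BV$ if $p=1$. For $p>1$, the $k$-th limit is finite exactly when $|\nabla u|^{(p-2)/2}\nabla u$ belongs to a logarithmic $L^2$-Sobolev space. On general extension domains the convergence fails already for the first remainder. For $p=2$ we deduce the convergence of the gradient flows in operator norm.
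\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonlocal energies are often used in place of Dirichlet integrals and perimeters, which they approximate when the interactions concentrate at short distances. Once such an approximation is established, one would like to know how large the error is and what regularity a small error encodes.

The model case is that of the \emph{Gagliardo seminorms}. For an open set $U\subset\RN$, $p\in[1,\infty)$ and $s\in(0,1)$, let
\begin{equation}\label{eq:Gs}
G_s(u):=(1-s)|u|^p_{W^{s,p}(U)}=(1-s)\int_U\int_U\frac{|u(y)-u(x)|^p}{|y-x|^{N+sp}}\de y\de x .
\end{equation}
If $U$ is regular, then $G_s$ tends, as $s\to1^-$, to
\[
G_1(u):=\frac Kp\int_U|\nabla u|^p\de x,\qquad K:=\int_{\Sp}|\sigma_1|^p\de\sigma ,
\]
where the integral is the total variation when $p=1$. The pointwise limit is due to Bourgain, Brezis and Mironescu \cite{BBM} and to D\'avila \cite{Dav}, and the $\Gamma$-limit to Ponce \cite{Pon}.

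The next term was identified by Kubin, Pagliari and Tribuzio \cite{KPT} for $p=2$, $U=\RN$, and functions vanishing outside a bounded Lipschitz set. They showed that the \emph{rate functionals} $\G^1_s:=(G_1-G_s)/(1-s)$ Mosco-converge in $L^2$, with compactness in the weak $H^1$ topology. They also described the domain of the limit and proved that the gradient flows converge. Earlier, Cesaroni and Novaga \cite{CN} had obtained the $\Gamma$-limit of $\G^1_s$ for $p=1$, $U=\RN$ and characteristic functions.

Here we treat \emph{all exponents} and \emph{all orders}, and we allow $U$ to \emph{have a boundary}. We consider functions in $L^p(\Omega)$, with $\Omega$ bounded and open. Either $U=\RN$ and $\Omega$ is arbitrary, or $U=\Omega$ is locally uniform. Setting
\begin{equation}\label{eq:Q}
Q_u(r):=\frac1{r^p}\int_{\Sp}\int_{U\cap(U-r\sigma)}|u(x+r\sigma)-u(x)|^p\de x\de\sigma,
\end{equation}
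we define, for $k\ge1$,
\[
\G^k(u):=\int_0^\infty\big(pG_1(u)\chi_{(0,1)}(r)-Q_u(r)\big)\frac{(p\log(1/r))^{k-1}}{(k-1)!}\dr,
\qquad
\G^{k+1}_s:=\frac{\G^k-\G^k_s}{1-s}.
\]
Thus, wherever the terms are finite,
\[
G_s=G_1+(s-1)\G^1+\dots+(s-1)^{k-1}\G^{k-1}+(s-1)^k\G^k_s .
\]
Our main result, Theorem \ref{thm:main}, states that $\G^k_s$ Mosco-converges to $\G^k$ in $L^p(\Omega)$ for every $k\ge1$ and $p\in[1,\infty)$. Moreover, $L^p$-bounded sequences with bounded energy are precompact \emph{strongly} in $W^{1,p}$ if $p>1$, and strictly in $BV$ if $p=1$. The compactness is thus stronger than that of \cite{KPT} even in the case considered there.

For $p>1$ we also determine where the limits are finite (Theorem \ref{thm:dom}). The condition is
\[
\int_{\RN}\log^k(e+|\xi|)\,|\widehat{F_u}(\xi)|^2\de\xi<+\infty,\qquad F_u:=\chi_U|\nabla u|^{\frac{p-2}2}\nabla u .
\]
It is $L^2$-based for every $p$, and it is imposed on a nonlinear function of the gradient. It follows from a two-sided estimate at each single scale, which also gives the size of the error in the Bourgain--Brezis--Mironescu formula on $\RN$ for an arbitrary radial kernel (Remark \ref{rmk:kernels}).

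From \cite{CN,KPT} we borrow the idea of isolating a part of the rate functional that is nonnegative and increasing in $s$. Three further ingredients are needed. First, when $U=\Omega$, the remaining part is not a continuous perturbation, because of interactions near $\partial\Omega$. We absorb these by means of a Hardy-type estimate. Geometry matters at this point: for $p>1$ the first-order formula holds on all extension domains \cite{BMR}, whereas we construct one on which $\G^1_s$ tends to $-\infty$ along a sequence converging to $0$ in $W^{1,p}$ (Proposition \ref{prop:counter}). Second, any loss of $\int|\nabla u|^p$ in the limit is paid at every scale, hence with an infinite weight. This gives the strong compactness. Third, the energy only sees the oscillation of each directional derivative in its own direction. To recover the oscillation of $F_u$ we prove a nonlinear inequality of Korn type.

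We then turn to the evolution problem. For $p=2$, the strong compactness implies that the semigroups generated by $\G^k_s$ converge in the norm of operators from $L^2$ to $H^1$, and that the energies converge at positive times for arbitrary $L^2$ data (Theorem \ref{thm:flow}). For $p\in(1,\infty)\setminus\{2\}$ we show that the domain of $\G^k$ is not convex. The $\lambda$-convex framework of \cite{CDKNP,KPT} is then unavailable, and we make no claim about gradient flows when $p\ne2$.

Let us mention other related work. Sharp conditions on the kernels for the first-order limit are given in \cite{GS}. Second-order expansions of nonlocal perimeters appear also in \cite{MS,KS}, and $Q_u$ plays the role of the autocorrelation function used in \cite{KS}. Chambolle, Novaga and Pagliari \cite{CNP} studied rate functionals for dilations of an integrable kernel, and obtained strong $H^1$ compactness. Their integrands are strongly convex, which excludes $|t|^p$ for $p\neq2$. Logarithmic kernels are known to arise from differentiating fractional operators in the order: see \cite{CW,Chen,TW} for expansions at $s=0$, and \cite{Chen,CCH,BGHO} for positive $s$. At $s=1$, first-order corrections have been computed for the solutions of fractional Poisson problems \cite{JSW} and, for $p=1$ and a fixed $C^2_c$ function, in a pointwise formula involving Riesz potentials \cite{JS}.

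Section \ref{sec:setting} fixes the setting and recalls the known results. In Section \ref{sec:main} we introduce the limits, describe their domains, and prove the Mosco-convergence. Gradient flows are the subject of Section \ref{sec:flow}.

\medskip
\noindent{\bf Notation:}
The dimension is $N\ge1$, $B(x,r)$ is an open ball, and $\omega_N$ is the volume of $B(0,1)$. On $\Sp$ we integrate with respect to $\mathcal H^{N-1}$, written $\mathrm d\sigma$. We put $Y:=(-\frac12,\frac12)^N$. The $L^p$ norm is $\|\cdot\|_p$, the $L^2$ scalar product is $\langle\cdot,\cdot\rangle$, and $\hat f$ is the unitary Fourier transform of $f$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N$, $p$, $k$ and $\Omega$, and $a\simeq b$ means $ca\le b\le Ca$.

\section{The rate of convergence of the $W^{s,p}$ seminorms}\label{sec:setting}

\subsection{The setting}
Fix $p\in[1,\infty)$ and a nonempty bounded open set $\Omega\subset\RN$. Functions in $L^p(\Omega)$ are set equal to zero outside $\Omega$. We work in either of the following cases.
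\begin{itemize}
\item[(D)] \emph{Dirichlet case:} $U=\RN$.
\item[(R)] \emph{Regional case:} $U=\Omega$, and $\Omega$ is \emph{locally uniform}. That is, there are $A\ge1$ and $r_0\in(0,1]$ such that any $x,y\in\Omega$ with $|x-y|<r_0$ are joined by a curve $\gamma:[0,\ell]\to\Omega$, parametrized by arc length, with
\begin{equation}\label{eq:unif}
\ell\le A|x-y|,\qquad \min\{t,\ell-t\}\le A\operatorname{dist}(\gamma(t),\partial\Omega)\quad\text{for all }t\in[0,\ell].
\end{equation}
\end{itemize}
Bounded Lipschitz sets are locally uniform, and so is the von Koch snowflake. We write $\delta(x):=\operatorname{dist}(x,\RN\setminus U)$. In case (D) we agree that $\delta\equiv+\infty$ and $A=r_0=1$.

Let $X$ be the space of those $u\in L^p(\Omega)$ that belong to $W^{1,p}(U)$ if $p>1$, and to $BV(U)$ if $p=1$. For $u\in X$, let $\mu_u$ be the measure $|\nabla u|^p\de x$ on $U$, or $|Du|$ if $p=1$. We put $E(u):=\mu_u(U)$ on $X$ and $E:=+\infty$ elsewhere, and $G_1:=\frac KpE$.

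The functional $E$ is lower semicontinuous in $L^p(\Omega)$, and the sublevel sets of $E+\|\cdot\|^p_p$ are compact in $L^p(\Omega)$. In case (D) this is Rellich's theorem. In case (R), distinct components of $\Omega$ are at distance at least $r_0$, so there are finitely many. Each is an $(\varepsilon,\delta)$-domain in the sense of Jones, hence a $W^{1,p}$-extension domain \cite[Theorem 1]{Jones}, and Rellich's theorem applies again. For $BV$ one uses in addition the following standard fact (the Meyers--Serrin theorem and \cite[Theorem 3.9]{AFP}): on any open set, a function $u$ of class $W^{1,p}$ or $BV$ is the $L^p$ limit of smooth functions $u_j$ such that $\mu_{u_j}\to\mu_u$ narrowly on that set.

We split the function in \eqref{eq:Q} as $Q_u(r)=\Qi_u(r)+\Qb_u(r)$, by restricting the inner integral to $\{\delta(x)>2r\}$ and to $\{\delta(x)\le2r\}$ respectively. In case (D), $\Qb_u=0$. For fixed $r$, each of the three quantities is the $p$-th power of a seminorm of $u$, and
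\begin{equation}\label{eq:Qtriv}
Q_u(r)\le2^pN\omega_N\,r^{-p}\|u\|_p^p .
\end{equation}
Hence they are continuous with respect to $u\in L^p(\Omega)$. In polar coordinates,
\begin{equation}\label{eq:polar}
\frac{G_s(u)}{1-s}=\int_0^\infty Q_u(r)\,r^{p(1-s)}\dr,\qquad
\frac{G_1(u)}{1-s}=\int_0^1KE(u)\,r^{p(1-s)}\dr .
\end{equation}
The energy $G_s$ is finite on $X$; this is classical, and it also follows from Lemma \ref{lem:scale} below. We define
\[
\G^1_s:=\frac{G_1-G_s}{1-s}\quad\text{on }X,\qquad\G^1_s:=+\infty\quad\text{on }L^p(\Omega)\setminus X .
\]

\subsection{The known second-order result}
In this notation, the theorem that we extend reads as follows. It is not used in our proofs.

\begin{theorem}[Lemma 3.3 and Theorem 3.4 in \cite{KPT}]
Consider case {\rm(D)} with $p=2$ and $\Omega$ Lipschitz, and let $s_n\to1^-$. Then $\G^1_{s_n}$ Mosco-converges in $L^2(\Omega)$ to $\G^1$, whose domain consists of the $u\in H^1_0(\Omega)$ with $\int_{\RN}|\xi|^2\log(1+|\xi|^2)|\hat u|^2\de\xi<+\infty$. Sequences $\{u_n\}$ along which $\|u_n\|_2$ and $\G^1_{s_n}(u_n)$ are bounded above are weakly precompact in $H^1_0(\Omega)$, with limit points in that domain.
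\end{theorem}

\section{The limit result at every order}\label{sec:main}

From now on $k\ge1$ is an integer and $s\ge s_*:=1-\frac1{2p}$.

\subsection{The candidate limits}
For $s\in[s_*,1]$ and $r>0$ we define the weights
\[
w^1_s(r):=r^{p(1-s)},\qquad w^{k+1}_s(r):=p\int_r^1w^k_s(\rho)\frac{\mathrm d\rho}{\rho}.
\]
In particular $w^k_1(r)=(p\log(1/r))^{k-1}/(k-1)!$.

\begin{lemma}\label{lem:w}
The weights are continuous in $(s,r)$ and have the following properties.
\begin{itemize}
\item[(a)] $w^k_1-w^k_s=(1-s)w^{k+1}_s$.
\item[(b)] If $r<1$, then $w^k_s(r)$ is positive and increasing in $s$. If $r>1$, then $|w^k_s(r)|\le r^{1/2}|w^k_1(r)|$.
\item[(c)] If $r<1$ and $\alpha\ge1$, then $w^k_s(r^\alpha)\le\alpha^{k-1}w^k_s(r)$ and $w^k_s(r)\le\frac{k}{p\log(1/r)}w^{k+1}_s(r)$.
\item[(d)] The function $r^{-1/2}w^k_s(r)$ is nonincreasing on $(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Property (a) is immediate for $k=1$, and passes from $k$ to $k+1$ by integration. With $t=p\log(1/r)$ we have $w^k_s(r)=t^{k-1}g_k((1-s)t)$, where
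\[
g_1(y)=e^{-y},\qquad g_{k+1}(y)=\int_0^1\theta^{k-1}g_k(\theta y)\de\theta .
\]
By induction, $g_k$ is continuous, positive and decreasing on $\R$, and $g_k(y)\le e^{|y|}g_k(0)$. Monotonicity gives $g_{k+1}\ge g_k/k$ on $[0,\infty)$. Since $p(1-s)\le\frac12$, we obtain (b), (c), and (d) for $k=1$. For $k\ge2$, $w^k_s$ is itself decreasing on $(0,1)$.
\end{proof}

Let $\D_0:=X$, and let $\D_k$ be the set of $u\in X$ for which the integral
\begin{equation}\label{eq:limit}
\G^k(u):=\int_0^\infty\big(KE(u)\chi_{(0,1)}(r)-Q_u(r)\big)w^k_1(r)\dr
\end{equation}
converges absolutely. We set $\G^k:=+\infty$ on $L^p(\Omega)\setminus\D_k$. By \eqref{eq:Qtriv}, convergence is only in question at $r=0$, so $\D_k\subset\D_{k-1}$. If $u\in C^2_c(\Omega)$, Taylor's formula gives $Q_u(r)=KE(u)+O(r)$. Hence $C^2_c(\Omega)\subset\D_k$ for all $k$.

For $s<1$ the higher rate functionals are defined recursively by
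\[
\G^{k+1}_s:=\frac{\G^k-\G^k_s}{1-s}\quad\text{on }\D_k,\qquad\G^{k+1}_s:=+\infty\quad\text{on }L^p(\Omega)\setminus\D_k .
\]
We also write $\G^k_1:=\G^k$. By \eqref{eq:polar}, Lemma \ref{lem:w}(a) and induction, for $s<1$ the functional $\G^k_s$ is finite exactly on $\D_{k-1}$, where it is given by the absolutely convergent integral
\begin{equation}\label{eq:rep}
\G^k_s(u)=\int_0^\infty\big(KE(u)\chi_{(0,1)}(r)-Q_u(r)\big)w^k_s(r)\dr .
\end{equation}

In case (R), the segment between two points of $\Omega$ may leave $\Omega$, so Jensen's inequality does not give a sign to $KE(u)-Q_u(r)$. We therefore work with the \emph{deficit}
\[
D_u(r):=KE(u)-\Qi_u(r),\qquad u\in X,
\]
and estimate $\Qb_u$ separately. The averaging over a pencil of curves used below is a classical device in the theory of John domains, see for instance \cite{Mar}.

\begin{lemma}[estimates at one scale]\label{lem:scale}
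Let $u\in X$ and $\Lambda:=A+3$. Then
\begin{align}
K\mu_u(\{\delta\le r\})&\le D_u(r)\le KE(u)&&\text{for }r>0,\label{eq:Dlow}\\
\Qb_u(r)&\le\frac Cr\int_{\{\delta\le\Lambda r\}}\delta\de\mu_u&&\text{for }0<r<r_0.\label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
If $\delta(x)>2r$, the segment $[x,x+r\sigma]$ lies in $\{\delta>r\}$. If $u$ is smooth in this open set, Jensen's inequality gives
\[
\Qi_u(r)\le\int_{\Sp}\int_0^1\int_{\{\delta>2r\}}|\nabla u(x+tr\sigma)\cdot\sigma|^p\de x\de t\de\sigma\le K\mu_u(\{\delta>r\}).
\]
By smooth approximation in $\{\delta>r\}$, the resulting bound holds for all $u\in X$. This proves \eqref{eq:Dlow}.

For \eqref{eq:hardy} only case (R) matters. We may again assume that $u$ is smooth, because $\delta\chi_{\{\delta\le\Lambda r\}}$ is bounded and upper semicontinuous in $\Omega$. Let $x,y\in\Omega$ with $|x-y|=r$, let $\gamma$ be as in \eqref{eq:unif}, and put $m(t):=\min\{t,\ell-t\}$. For $\xi\in B(0,1)$, the curve $\gamma_\xi:=\gamma+\frac{m}{2A}\xi$ joins $x$ to $y$ in $\Omega$ with speed at most $2$. Hence
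\[
|u(y)-u(x)|^p\le2^p(Ar)^{p-1}\int_0^\ell|\nabla u(\gamma_\xi(t))|^p\de t .
\]
For $t\le\ell/2$, every $z\in B(\gamma(t),\frac t{2A})$ satisfies $|z-x|\le2t$ and $t\le2A\delta(z)$. The symmetric statement holds on the second half of the curve. Averaging in $\xi$, we obtain
\[
|u(y)-u(x)|^p\le Cr^{p-1}\big(I(x)+I(y)\big),\quad
I(x):=\int_0^{Ar/2}\mu_u\big(\{z:|z-x|\le2t,\ t\le2A\delta(z)\}\big)\frac{\mathrm dt}{t^N}.
\]
If $\delta(x)\le2r$, then $\delta(y)\le3r$, and all the points $z$ involved satisfy $\delta(z)\le\Lambda r$. By Tonelli's theorem,
\[
\Qb_u(r)\le\frac Cr\int_{\Omega\cap\{\delta\le3r\}}I(x)\de x
\le\frac Cr\int_{\{\delta\le\Lambda r\}}\int_0^{2A\delta(z)}\frac{\omega_N(2t)^N}{t^N}\de t\de\mu_u(z),
\]
which is \eqref{eq:hardy}.
\end{proof}

For $s\in[s_*,1]$ and $\rho\in(0,1)$ we now set
\[
\J^k_s(u):=\int_0^1D_u(r)w^k_s(r)\dr,\qquad
P^k_{s,\rho}(u):=\int_\rho^1\Qb_u(r)w^k_s(r)\dr+\int_1^\infty Q_u(r)w^k_s(r)\dr,
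\]
with $\J^k_s:=+\infty$ outside $X$. The functional $\J^k_s$ is nonnegative and increases to $\J^k_1$ as $s\nearrow1$. By \eqref{eq:Qtriv}, Lemma \ref{lem:w}(b) and dominated convergence,
\begin{equation}\label{eq:P}
|P^k_{s,\rho}(u)|\le C(\rho)\|u\|_p^p,\quad\text{and $(s,u)\mapsto P^k_{s,\rho}(u)$ is continuous on }[s_*,1]\times L^p(\Omega).
\end{equation}
The boundary interactions at distances below $\rho$ turn out to be a small fraction of $\J^k_s$, uniformly in $s$.

\begin{lemma}[absorption of the boundary term]\label{lem:dec}
There are $C_0>0$ and $\rho_0\in(0,1)$ such that, for all $\rho\in(0,\rho_0]$, the number $\eta(\rho):=C_0/\log(1/\rho)$ is at most $\frac12$ and
\begin{equation}\label{eq:dec}
(1-\eta(\rho))\J^k_s(u)-P^k_{s,\rho}(u)\le\G^k_s(u)\le\J^k_s(u)-P^k_{s,\rho}(u)
\end{equation}
for all $s\in[s_*,1]$ and $u\in L^p(\Omega)$. In particular, $\D_k=\{\J^k_1<+\infty\}$.
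\end{lemma}

\begin{proof}
We may assume $u\in X$. By \eqref{eq:Dlow} and Tonelli's theorem,
\begin{equation}\label{eq:Jbd}
\J^k_s(u)\ge\frac Kp\int_{\{\delta<1\}}w^{k+1}_s(\delta)\de\mu_u .
\end{equation}
Let $\rho\le\min\{r_0,\Lambda^{-2}\}$. At a point where $0<\delta\le\Lambda\rho$ we have $\delta/\Lambda=\delta^\alpha$ with $\alpha\in[1,2]$. Lemma \ref{lem:w}(d) and (c) then give
\[
\delta\int_{\delta/\Lambda}^\rho\frac{w^k_s(r)}{r^2}\de r\le2\Lambda\,w^k_s(\delta/\Lambda)\le2^k\Lambda\,w^k_s(\delta).
\]
At such a point we also have $\log(1/\delta)\ge\frac12\log(1/\rho)$. Using first \eqref{eq:hardy}, and then Lemma \ref{lem:w}(c) together with \eqref{eq:Jbd}, we find
\begin{equation}\label{eq:absorb}
\int_0^\rho\Qb_u(r)w^k_s(r)\dr\le C\int_{\{\delta\le\Lambda\rho\}}w^k_s(\delta)\de\mu_u\le\frac{C_0}{\log(1/\rho)}\J^k_s(u).
\end{equation}
We fix $\rho_0\le\min\{r_0,\Lambda^{-2}\}$ with $\eta(\rho_0)\le\frac12$.

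We claim that $\G^k_s(u)$ is finite if and only if $\J^k_s(u)$ is. Let first $s=1$, and recall that $KE(u)-Q_u=D_u-\Qb_u$. If $\J^k_1(u)<+\infty$, then $u\in\D_k$ by \eqref{eq:absorb}. We prove the converse by induction on $k$. If $u\in\D_k$, then $\int_{\{\delta<1\}}w^k_1(\delta)\de\mu_u$ is finite. This is trivial for $k=1$. For $k\ge2$ it follows from \eqref{eq:Jbd}, since $\J^{k-1}_1(u)<+\infty$ by the inductive hypothesis. By the first inequality in \eqref{eq:absorb}, $\Qb_uw^k_1/r$ is integrable near $0$, and therefore so is $D_uw^k_1/r$.

Let now $s<1$. For $k=1$ both functionals are finite on $X$. For $k\ge2$, Lemma \ref{lem:w}(a) and (c) give $(1-s)w^k_s\le w^{k-1}_1\le Cw^k_s$ on $(0,\frac12)$. Thus $\J^k_s(u)$ is finite if and only if $\J^{k-1}_1(u)$ is, that is, if and only if $u\in\D_{k-1}$. The claim is proved.

When both are finite, \eqref{eq:limit} and \eqref{eq:rep} read
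\[
\G^k_s(u)=\J^k_s(u)-\int_0^\rho\Qb_u(r)w^k_s(r)\dr-P^k_{s,\rho}(u),
\]
and \eqref{eq:dec} follows from \eqref{eq:absorb}.
\end{proof}

\subsection{A Fourier description of the domains}\label{sec:dom}
In this subsection $p>1$. For scalars or vectors $a,a'$, and for $\alpha,\tau\ge0$, let
\[
V(a):=|a|^{\frac{p-2}2}a,\qquad
\br(a,a'):=|a|^p-|a'|^p-p|a'|^{p-2}a'\cdot(a-a'),\qquad
\Phi(\alpha,\tau):=(\alpha+\tau)^{p-2}\tau^2,
\]
all extended by continuity. The function $\Phi$ is $p$-homogeneous and increasing in $\tau$, and it changes by a bounded factor when its arguments do. We use the standard equivalences
\begin{equation}\label{eq:V}
\br(a,a')\simeq\big(|a|^{p-2}a-|a'|^{p-2}a'\big)\cdot(a-a')\simeq|V(a)-V(a')|^2\simeq\Phi(|a'|,|a-a'|).
\end{equation}
For the last two see \cite[Lemma 3]{DE}. The first follows from them by integrating along the segment $[a',a]$. The identity $\int_{\Sp}|a\cdot\sigma|^p\de\sigma=K|a|^p$ and its derivative in $a$ give $\int_{\Sp}\br(a\cdot\sigma,a'\cdot\sigma)\de\sigma=K\br(a,a')$. Hence
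\begin{equation}\label{eq:Vsphere}
\int_{\Sp}|V(a\cdot\sigma)-V(a'\cdot\sigma)|^2\de\sigma\simeq|V(a)-V(a')|^2\qquad\text{for }a,a'\in\RN .
\end{equation}

For a scalar or vector valued $F\in L^2(\RN)$, put
\[
M_F(r):=\int_{\RN}\min\{1,r^2|\xi|^2\}|\hat F(\xi)|^2\de\xi,\qquad[F]_k^2:=\int_0^1M_F(r)w^k_1(r)\dr .
\]
By the theorems of Plancherel and Tonelli,
\begin{equation}\label{eq:M}
M_F(r)\simeq\frac1{r^N}\iint_{\{|x-y|<r\}}|F(x)-F(y)|^2\de x\de y,\qquad
\|F\|_2^2+[F]_k^2\simeq\int_{\RN}\log^k(e+|\xi|)|\hat F|^2\de\xi .
\end{equation}
For $u\in W^{1,p}(U)$, let $F_u:=V(\nabla u)$ in $U$ and $F_u:=0$ outside $U$, so that $\mu_u=|F_u|^2\de x$.

\begin{proposition}[size of the deficit]\label{prop:two}
For all $u\in W^{1,p}(U)$ and $r>0$,
\[
D_u(r)+\mu_u(\{\delta\le3r\})\simeq M_{F_u}(r)+\mu_u(\{\delta\le3r\}),
\]
with constants depending only on $N$ and $p$. In particular, $D_u(r)\simeq M_{F_u}(r)$ if $U=\RN$.
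\end{proposition}

\begin{proof}
Write $F:=F_u$ and $m:=\mu_u(\{\delta\le3r\})$. Let $g_\sigma:=\chi_U\nabla u\cdot\sigma$, $f_\sigma:=V(g_\sigma)$, and
\[
S:=\int_{\Sp}\int_{\RN}\min\{1,r^2|\xi\cdot\sigma|^2\}|\widehat{f_\sigma}(\xi)|^2\de\xi\de\sigma .
\]

\emph{Step 1: $D_u(r)+m\simeq S+m$.}
If $g\in L^p(0,1)$ has mean $\bar g$, then
\begin{equation}\label{eq:gap}
\int_0^1|g|^p\de t-|\bar g|^p\simeq\int_0^1\int_0^1|V(g(t))-V(g(t'))|^2\de t\de t'
\end{equation}
(compare \cite[Lemma 1]{CNP} for strongly convex integrands). Indeed, for every $\beta\in\R$ the left-hand side equals $\int_0^1\br(g(t),\beta)\de t-\br(\bar g,\beta)$. The choice $\beta=\bar g$, with \eqref{eq:V} and the triangle inequality, bounds it from below. The choice $\beta=g(t')$, averaged in $t'$, bounds it from above.

Now $KE(u)=\int_{\Sp}\int_{\RN}\int_0^1|g_\sigma(x+tr\sigma)|^p\de t\de x\de\sigma$, and the points $x\in\RN$ with $\delta(x)\le2r$ contribute at most $Km$. For almost every other $x$, the mean of $t\mapsto g_\sigma(x+tr\sigma)$ is $(u(x+r\sigma)-u(x))/r$. Thus \eqref{eq:gap} gives
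\[
D_u(r)+m\simeq m+\int_{\Sp}\int_{\{\delta>2r\}}\int_0^1\int_0^1|f_\sigma(x+tr\sigma)-f_\sigma(x+t'r\sigma)|^2\de t\de t'\de x\de\sigma .
\]
Extending the integral in $x$ to $\RN$ adds at most $4Km$. We conclude by Plancherel's theorem, since
\[
\int_0^1\int_0^1|e^{it\theta}-e^{it'\theta}|^2\de t\de t'=2-2\Big(\frac{\sin(\theta/2)}{\theta/2}\Big)^2\simeq\min\{1,\theta^2\}.
\]

\emph{Step 2: $S\le CM_F(r)$.}
We have $S\le\int_{\Sp}M_{f_\sigma}(r)\de\sigma$, and this integral is comparable to $M_F(r)$ by \eqref{eq:M} and \eqref{eq:Vsphere}.

\emph{Step 3: $M_F(r)\le C(S+m)$.}
Fix representatives of $u$ and $\nabla u$. For $x$ with $\delta(x)>r$ and $z\in B(x,r)$, set $L_x(z):=u(x)+\nabla u(x)\cdot(z-x)$ and
\[
e(x,z):=\br\big(u(z)-u(x),\nabla u(x)\cdot(z-x)\big),\qquad\bar e(x):=\frac1{r^{N+p}}\int_{B(x,r)}e(x,z)\de z .
\]
The function $\br$ is $p$-homogeneous, and convex in its first argument. So, for $\rho<r$ and almost every $x$,
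\[
e(x,x+\rho\sigma)\le\rho^p\int_0^1\br\big(g_\sigma(x+t\rho\sigma),g_\sigma(x)\big)\de t\le Cr^p\int_0^1|f_\sigma(x+t\rho\sigma)-f_\sigma(x)|^2\de t .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:ebar}
\int_{\{\delta>r\}}\bar e(x)\de x\le CS .
\end{equation}
We claim that
\begin{equation}\label{eq:korn}
|F(x)-F(y)|^2\le C\big(\bar e(x)+\bar e(y)\big)\qquad\text{if }\delta(x)>r,\ \delta(y)>r,\ |x-y|<r .
\end{equation}
The ball $B:=B(\frac{x+y}2,\frac r2)$ is contained in $B(x,r)\cap B(y,r)$. For an affine function $L$ and $\kappa>0$, the set $\{|L|<\kappa r|\nabla L|\}$ is either empty or a slab of width $2\kappa r$. We apply this to $L_x-u(x)$, $L_y-u(y)$ and $L_x-L_y$. Write $a:=\nabla u(x)$ and $a':=\nabla u(y)$. For a suitable $\kappa=\kappa(N)$, the points $z\in B$ such that
\[
|a\cdot(z-x)|\ge\kappa r|a|,\qquad|a'\cdot(z-y)|\ge\kappa r|a'|,\qquad|L_x(z)-L_y(z)|\ge\kappa r|a-a'|
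\]
fill at least half of $B$. For each such $z$, one of $|u(z)-L_x(z)|$ and $|u(z)-L_y(z)|$ is at least $\frac\kappa2r|a-a'|$. In the first case, since $|a\cdot(z-x)|\simeq r|a|$, \eqref{eq:V} yields
\[
e(x,z)\simeq\Phi\big(|a\cdot(z-x)|,|u(z)-L_x(z)|\big)\ge c\,r^p\Phi(|a|,|a-a'|)\simeq r^p|V(a)-V(a')|^2 .
\]
In the second case the same bound holds for $e(y,z)$. Integration in $z$ proves \eqref{eq:korn}.

Finally, we estimate the double integral in \eqref{eq:M}. By \eqref{eq:korn} and \eqref{eq:ebar}, the pairs with $\delta(x)>2r$ contribute at most $CS$ to $M_F(r)$. For the other pairs we have $\delta(y)\le3r$, so they contribute at most $Cm$. The three steps together prove the statement.
\end{proof}

\begin{remark}[general kernels]\label{rmk:kernels}
The proof did not use that $u$ vanishes outside $\Omega$. Integrating in $r$, we find that for every $u\in W^{1,p}(\RN)$ and every radial probability density $\varrho$,
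\[
\frac K{N\omega_N}\|\nabla u\|_p^p-\int_{\RN}\int_{\RN}\frac{|u(x+h)-u(x)|^p}{|h|^p}\varrho(h)\de x\de h\simeq\int_{\RN}M_{V(\nabla u)}(|h|)\varrho(h)\de h,
\]
with constants depending only on $N$ and $p$.
\end{remark}

\begin{theorem}\label{thm:dom}
Let $p\in(1,\infty)$ and $k\ge1$. In both cases {\rm(D)} and {\rm(R)},
\[
\D_k=\Big\{u\in X:\int_{\RN}\log^k(e+|\xi|)\,|\widehat{F_u}(\xi)|^2\de\xi<+\infty\Big\}.
\]
\end{theorem}

\begin{proof}
Let $u\in X$ and $F:=F_u$. By Lemma \ref{lem:dec} and \eqref{eq:M}, we must show that $\J^k_1(u)$ is finite if and only if $[F]_k$ is. In case (D) this follows at once from Proposition \ref{prop:two}.

In case (R), fix $r_1\in(0,r_0)$ smaller than half the diameter of each component of $\Omega$, and let $I_j:=\int_\Omega\log^j(e+1/\delta)\de\mu_u$. Then $I_0=E(u)$ and, by Tonelli's theorem,
\[
I_j\simeq E(u)+\int_0^{r_1}\mu_u(\{\delta\le3r\})w^j_1(r)\dr\qquad\text{for }1\le j\le k .
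\]
In view of Proposition \ref{prop:two}, it suffices to check that either condition implies $I_k<+\infty$. If $\J^k_1(u)<+\infty$, this follows from \eqref{eq:Jbd}.

Assume $[F]_k<+\infty$. Let $r<r_1$ and $x\in\Omega$ with $\delta(x)\le3r$. There is $y\in\Omega$ with $|x-y|=r$. With $\gamma$ as in \eqref{eq:unif}, the ball $B(\gamma(\frac r2),\frac r{4A})$ is contained in $B(x,r)\cap\{\frac r{4A}\le\delta\le4r\}$. We average the inequality $|F(x)|^2\le2|F(x)-F(z)|^2+2|F(z)|^2$ over $z$ in this ball and integrate in $x$. This gives
\[
\mu_u(\{\delta\le3r\})\le CM_F(r)+C\mu_u\big(\{\tfrac r{4A}\le\delta\le4r\}\big).
\]
Integrating against $w^j_1(r)\,\mathrm dr/r$, we get $I_j\le C([F]_j^2+I_{j-1})$ for $1\le j\le k$. Since $[F]_j$ is finite for these $j$, so is $I_k$.
\end{proof}

\subsection{Mosco-convergence of the rate functionals}
The following is the main theorem of the paper.

\begin{theorem}\label{thm:main}
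Let $p\in[1,\infty)$ and $k\ge1$, and assume {\rm(D)} or {\rm(R)}. Let $\{s_n\}\subset[s_*,1]$ converge to $1$.
\begin{itemize}
\item[(i)] (strong compactness) If $\{u_n\}\subset L^p(\Omega)$ satisfies
\[
\sup_n\G^k_{s_n}(u_n)<+\infty\quad\text{and}\quad\sup_n\|u_n\|_p<+\infty,
\]
then a subsequence converges to some $u\in\D_k$, strongly in $W^{1,p}(U)$ if $p>1$. If $p=1$ the convergence is strict in $BV(U)$, that is, $u_n\to u$ in $L^1$ and $|Du_n|(U)\to|Du|(U)$.
\item[(ii)] (weak liminf inequality) If $u_n\weak u$ weakly in $L^p(\Omega)$, then
\[
\G^k(u)\le\liminf_{n\to+\infty}\G^k_{s_n}(u_n).
\]
\item[(iii)] (strong limsup inequality) Constant sequences are recovery sequences: for every $u\in L^p(\Omega)$,
\[
\G^k(u)=\lim_{n\to+\infty}\G^k_{s_n}(u).
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (iii), the $\Gamma$-convergence persists under any constraint that is closed in $L^p(\Omega)$. For $p=1$ we may thus restrict to characteristic functions. This gives the expansion to every order of the fractional perimeter of subsets of $\Omega$, whose first correction was found in \cite{CN}, and of its regional version.
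\end{remark}

\subsubsection{Coercivity and lower semicontinuity}

\begin{proposition}\label{prop:coer}
There is $\lambda_0>0$ such that, for all $s\in[s_*,1]$ and $u\in L^p(\Omega)$,
\begin{equation}\label{eq:coer}
E(u)+\J^k_s(u)\le C\big(\G^k_s(u)+\lambda_0\|u\|_p^p\big).
\end{equation}
Moreover, let $s_n\to\bar s$ in $[s_*,1]$, $u_n\to u$ in $L^p(\Omega)$, and $E(u_n)\to E_\infty<+\infty$. Then $E(u)\le E_\infty$ and
\begin{equation}\label{eq:defect}
\liminf_{n\to+\infty}\J^k_{s_n}(u_n)\ge\J^k_{\bar s}(u)+\int_0^1K\big(E_\infty-E(u)\big)w^k_{\bar s}(r)\dr .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dec} with $\rho=\rho_0$ and \eqref{eq:P}, we have $\J^k_s(u)\le2\G^k_s(u)+C\|u\|_p^p$. For $u\in X$, \eqref{eq:Qtriv} and Lemma \ref{lem:w}(b) give
\[
\J^k_s(u)\ge\int_{1/4}^{1/2}D_u(r)w^k_{s_*}(r)\dr\ge cE(u)-C\|u\|_p^p .
\]
This proves \eqref{eq:coer}. Next, $E(u)\le E_\infty$ by lower semicontinuity. Since $\Qi_{u_n}(r)\to\Qi_u(r)$, we have
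\[
0\le D_{u_n}(r)\to D_u(r)+K\big(E_\infty-E(u)\big)\qquad\text{for every }r>0,
\]
and \eqref{eq:defect} follows from Fatou's lemma.
\end{proof}

\subsubsection{The limsup inequality}
\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
If $u\in\D_k$, we pass to the limit in \eqref{eq:rep} by dominated convergence, using Lemma \ref{lem:w}(b) and \eqref{eq:Qtriv}. If $u\notin\D_k$, then $\J^k_{s_n}(u)\to\J^k_1(u)=+\infty$ by monotone convergence and Lemma \ref{lem:dec}. Hence $\G^k_{s_n}(u)\to+\infty$ by \eqref{eq:coer}.
\end{proof}

\subsubsection{The compactness}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:coer}, $E(u_n)$ and $\J^k_{s_n}(u_n)$ are bounded. Along a subsequence, $u_n\to u$ in $L^p(\Omega)$ and $E(u_n)\to E_\infty$. Both terms on the right-hand side of \eqref{eq:defect}, with $\bar s=1$, are nonnegative, hence finite. Finiteness of the first means that $u\in\D_k$. Since $\int_0^1w^k_1(r)\,\mathrm dr/r=+\infty$, finiteness of the second forces $E_\infty=E(u)$. For $p=1$ this is strict convergence. For $p>1$, the gradients converge weakly in $L^p(U;\RN)$ and their norms converge, so they converge strongly by uniform convexity.
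\end{proof}

\subsubsection{The liminf inequality}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We prove, more generally, that
\begin{equation}\label{eq:lsc}
\G^k_{\bar s}(u)\le\liminf_{n\to+\infty}\G^k_{s_n}(u_n)\qquad\text{if }s_n\to\bar s\text{ in }[s_*,1]\text{ and }u_n\weak u\text{ in }L^p(\Omega).
\end{equation}
We may assume that the right-hand side is a limit and is not $+\infty$. The norms $\|u_n\|_p$ are bounded. By \eqref{eq:coer}, after passing to a subsequence, $u_n\to u$ in $L^p(\Omega)$, $E(u_n)$ has a finite limit, and $\J^k_{s_n}(u_n)$ is bounded. By \eqref{eq:defect},
\[
\J^k_{\bar s}(u)\le\liminf_{n\to+\infty}\J^k_{s_n}(u_n)<+\infty .
\]
For $\rho\le\rho_0$, the two inequalities in \eqref{eq:dec} and the continuity in \eqref{eq:P} give
\[
\lim_{n\to+\infty}\G^k_{s_n}(u_n)\ge(1-\eta(\rho))\J^k_{\bar s}(u)-P^k_{\bar s,\rho}(u)\ge\G^k_{\bar s}(u)-\eta(\rho)\J^k_{\bar s}(u).
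\]
Letting $\rho\to0^+$ concludes the proof.
\end{proof}

\subsection{Failure on extension domains}
Local uniformity in (R) cannot be replaced by the extension property. The example uses correctors and extension operators from the homogenization of perforated domains \cite{CSJP}.

\begin{proposition}\label{prop:counter}
Let $N\ge2$ and $p\in[1,\infty)$. There exist a bounded connected $W^{1,p}$-extension domain $\Omega$, a sequence $s_j\to1^-$, and functions $u_j\in C^\infty(\overline\Omega)$ such that, with $U=\Omega$,
\[
u_j\to0\ \text{ in }W^{1,p}(\Omega)\qquad\text{and}\qquad\G^1_{s_j}(u_j)\to-\infty .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the cell.}
Take $0\le\phi\in C^\infty_c((-\frac14,\frac14)^N)$ with $\phi(0)>0$, and let $\psi:=\kappa\phi\chi_{\{y_1>0\}}$. At $\kappa=0$, the integral $\int_{Y\setminus\{y_1=0\}}|e_1+\nabla\psi|^p\de y$ equals $1$, and its derivative in $\kappa$ is $-p\int\phi(0,y')\de y'<0$. Fix $\kappa>0$ for which the integral is less than $1$. Define
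\[
Z:=[-\tau,\tau]\times[-\tfrac14,\tfrac14]^{N-1},\qquad\theta:=|Y\setminus Z|,\qquad W(a):=\int_{Y\setminus Z}|a+a_1\nabla\psi|^p\de y,
\]
with $\tau\in(0,\frac14)$ so small that $W(e_1)<\theta^2$. We modify $\psi$ inside $Z$ so that $\psi\in C^\infty_c(Y)$, and extend it periodically.

For $a=(a_1,a')$ we have $W(a)^{1/p}\le W(e_1)^{1/p}|a_1|+|a'|$. Hence $\int_YW(\nabla\zeta)<\theta^2\int_Y|\nabla\zeta|^p$ for some $\zeta\in C^\infty_c(Y)$: it is enough to multiply a fixed bump by $\sin(\nu y_1)$ with $\nu$ large. We normalize $\zeta$ so that
\[
\frac Kp\Big(\theta^2\int_Y|\nabla\zeta|^p\de y-\int_YW(\nabla\zeta)\de y\Big)=2 .
\]

\emph{Step 2: the perforated cubes.}
Choose cubes $Y_j=x_j+\ell_jY$ with disjoint closures contained in $(0,1)^N$, shrinking to the origin. Put $\zeta_j(x):=\ell_j^{1-N/p}\zeta((x-x_j)/\ell_j)$. By the formula of \cite{BBM} for a smooth function on a cube, there is $s_j\in(1-\frac1j,1)$ such that
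\[
\theta^2(1-s_j)|\zeta_j|^p_{W^{s_j,p}(Y_j)}>\frac Kp\int_{Y_j}W(\nabla\zeta_j)\de x+1 .
\]
For odd $n$ and $r=\ell_j/n$, the cube $Y_j$ is tiled by $n^N$ cells $x_j+r(z+Y)$ with $z\in\mathbb Z^N$. Let $Y_{j,n}$ be what remains of $Y_j$ after removing the holes $x_j+r(z+Z)$, and let
\[
v_{j,n}(x):=\zeta_j(x)+r\,\partial_1\zeta_j(x)\,\psi\Big(\frac{x-x_j}r\Big),\qquad v_{j,n}\in C^\infty_c(Y_j).
\]
As $n\to+\infty$, $v_{j,n}\to\zeta_j$ uniformly. By periodic averaging, $\int_{Y_{j,n}}|\nabla v_{j,n}|^p\to\int_{Y_j}W(\nabla\zeta_j)$, and $\chi_{Y_{j,n}\times Y_{j,n}}\to\theta^2$ weakly-$*$ in $L^\infty(Y_j\times Y_j)$. Discarding an arbitrarily small neighbourhood of the diagonal, we infer that
\[
\liminf_{n\to+\infty}|v_{j,n}|^p_{W^{s_j,p}(Y_{j,n})}\ge\theta^2|\zeta_j|^p_{W^{s_j,p}(Y_j)} .
\]
We can therefore fix $n_j$ such that $v_j:=v_{j,n_j}$ satisfies
\begin{equation}\label{eq:vj}
(1-s_j)|v_j|^p_{W^{s_j,p}(Y_{j,n_j})}\ge\frac Kp\int_{Y_{j,n_j}}|\nabla v_j|^p\de x+1,
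\end{equation}
and such that $\|v_j\|_{W^{1,p}(Y_{j,n_j})}$ is bounded independently of $j$.

\emph{Step 3: conclusion.}
Let $\Omega$ be $(0,1)^N$ minus the holes of all the sets $Y_{j,n_j}$. The holes form a locally finite family in $(0,1)^N$, and $\Omega$ is open and connected. Since $Y\setminus Z$ is connected and Lipschitz, there is a bounded linear extension $v\mapsto\tilde v$ from $W^{1,p}(Y\setminus Z)$ to $W^{1,p}(Y)$ with $\|\nabla\tilde v\|_p\le C\|\nabla v\|_p$ (subtract the mean and use Poincar\'e's inequality). Rescaling it to each cell gives a bounded extension from $W^{1,p}(\Omega)$ to $W^{1,p}((0,1)^N)$. Thus $\Omega$ is an extension domain.

By \eqref{eq:vj}, $G_1(v_j)-G_{s_j}(v_j)\le-1$. So $u_j:=(1-s_j)^{1/(2p)}v_j$ tends to $0$ in $W^{1,p}(\Omega)$, while $\G^1_{s_j}(u_j)\le-(1-s_j)^{-1/2}$.
\end{proof}

\section{Stability of the gradient flows}\label{sec:flow}

\subsection{Lack of convexity for $p\ne2$}
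The analysis of the flows in \cite{KPT} rests on the convexity of $\G^1+\lambda\|\cdot\|_2^2$ for large $\lambda$. Theorem \ref{thm:dom} shows that, among the exponents $p>1$, this is special to $p=2$.

\begin{proposition}
Let $p\in(1,\infty)\setminus\{2\}$ and $k\ge1$. There exist $u\in\D_k\cap C^1_c(\Omega)$ and $\phi\in C^\infty_c(\Omega)$ such that $u+\phi\notin\D_k$. In particular, $\D_k$ is not convex.
\end{proposition}

\begin{proof}
Let $\phi\in C^\infty_c(\Omega)$ satisfy $\nabla\phi=e_1$ on a ball. In this ball choose disjoint cubes $Y_j=x_j+\ell_jY$ with $\ell_j=\ell_02^{-j}$, where $j\ge1$ and $\ell_0\le1$. Let $\psi\in C^\infty_c(Y)\setminus\{0\}$, with $|\nabla\psi|\le1$, be extended periodically, and let $a_j:=2^{-j}$. In this proof, constants may depend on anything but $j$ and $r$.

Let $n_j$ be the least odd integer with $\ell_j^N\log^kn_j\ge a_j^{-(p+2)/2}$, and put $r_j:=\ell_j/n_j$. Since $\log n_j$ grows exponentially and $\log(1/\ell_j)$ linearly,
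\begin{equation}\label{eq:rj}
\ell_j^N\log^k(1/r_j)\simeq a_j^{-(p+2)/2}.
\end{equation}
Define $v(x):=a_jr_j\psi((x-x_j)/r_j)$ on $Y_j$, and $v:=0$ outside the cubes. Then $v\in C^1_c(\Omega)$. For $\tau\in\{0,1\}$ we have
\[
F_{v+\tau\phi}=F_{\tau\phi}+H,\qquad H:=\sum_jH_j,\qquad H_j:=\big(V(\tau e_1+\nabla v)-V(\tau e_1)\big)\chi_{Y_j}.
\]
As $\tau\phi\in\D_k$, Theorem \ref{thm:dom} shows that $v+\tau\phi\in\D_k$ if and only if $[H]_k<+\infty$.

Put $b_j:=a_j^{p/2}$ if $\tau=0$, and $b_j:=a_j$ if $\tau=1$. On each of the $n_j^N$ cells of $Y_j$, the function $H_j$ is a rescaled copy of $b_j\Psi_j$, where
\[
\Psi_j:=b_j^{-1}\big(V(\tau e_1+a_j\nabla\psi)-V(\tau e_1)\big).
\]
The $\Psi_j$ vanish outside the support of $\psi$ and are bounded in $C^{0,1/2}$. Moreover, $|\Psi_j|=|\nabla\psi|^{p/2}$ if $\tau=0$, and $|\Psi_j|\simeq|\nabla\psi|$ if $\tau=1$. Hence $\int_Y\int_Y|\Psi_j(y)-\Psi_j(y')|^2\de y\de y'\ge c$. From \eqref{eq:M} we get
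\[
M_{H_j}(r)\le Cb_j^2\ell_j^N\min\{1,r/r_j\},\qquad M_H(\sqrt Nr_j)\ge cb_j^2\ell_j^N,
\]
where for the lower bound we kept only the pairs of points lying in the same cell of $Y_j$. Since $[\cdot]_k$ is countably subadditive and $M_H$ is nondecreasing,
\[
c\limsup_{j\to+\infty}\beta_j\le[H]_k\le C\sum_j\beta_j,\qquad\beta_j^2:=b_j^2\ell_j^N\log^k(1/r_j).
\]
By \eqref{eq:rj}, $\beta_j^2\simeq a_j^{(p-2)/2}$ if $\tau=0$, and $\beta_j^2\simeq a_j^{(2-p)/2}$ if $\tau=1$. So exactly one of $v$ and $v+\phi$ belongs to $\D_k$. Up to the sign of $\phi$, this is the first claim. The second follows because $\D_k$ contains $C^\infty_c(\Omega)$ and is invariant under multiplication by scalars.
\end{proof}

\subsection{Convergence of the flows for $p=2$}
Let $p=2$ and $s\in[s_*,1]$. For each $r$, the deficit $D_u(r)$ is a nonnegative quadratic form in $u\in X$. Thus $\G^k_s$ is a quadratic form on the linear space $\{\J^k_s<+\infty\}$, which contains $C^2_c(\Omega)$. It is bounded below by \eqref{eq:coer} and lower semicontinuous by \eqref{eq:lsc}, hence closed. We denote by $\Lop^k_s$ the self-adjoint operator on $L^2(\Omega)$ associated with $2\G^k_s$, that is, the first variation of $\G^k_s$. The $L^2$-gradient flow of $\G^k_s$ starting from $u_0\in L^2(\Omega)$ is $t\mapsto e^{-t\Lop^k_s}u_0$.

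Passing from Mosco-convergence to resolvents and semigroups is a classical procedure \cite{Mosco}. Theorem \ref{thm:main}(i) allows us to carry it out in the $H^1$ norm. For $k=1$, in case (D) with $\Omega$ Lipschitz, the statements below about $H^1([0,T];L^2(\Omega))$ are contained in \cite[Theorem 4.7]{KPT}.

\begin{theorem}\label{thm:flow}
Let $p=2$ and $k\ge1$, and assume {\rm(D)} or {\rm(R)}. Let $s_n\to1^-$ and $0<\tau<T$. Then
\begin{equation}\label{eq:opnorm}
\sup_{t\in[\tau,T]}\big\|e^{-t\Lop^k_{s_n}}-e^{-t\Lop^k_1}\big\|_{L^2(\Omega)\to H^1(U)}\to0 .
\end{equation}
Let moreover $u^n_0\to u_0$ in $L^2(\Omega)$, and let $u^n$ and $u$ be the gradient flows of $\G^k_{s_n}$ and $\G^k$ with these data.
\begin{itemize}
\item[(i)] We have $u^n\to u$ in $C([0,T];L^2(\Omega))$, and $\G^k_{s_n}(u^n(t))\to\G^k(u(t))$ for every $t>0$.
\item[(ii)] If $\sup_n\G^k_{s_n}(u^n_0)<+\infty$, then $u^n\to u$ in $C([0,T];H^1(U))$ and weakly in $H^1([0,T];L^2(\Omega))$. The latter convergence is strong if, in addition, $\G^k_{s_n}(u^n_0)\to\G^k(u_0)$.
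\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda:=2\lambda_0+1$, $q_s:=2\G^k_s+\lambda\|\cdot\|_2^2$ and $R_s:=(\Lop^k_s+\lambda)^{-1}$. By \eqref{eq:coer}, $q_s\ge\|\cdot\|_2^2+cE$. Thus $0\le R_s\le1$, and the $R_s$ are uniformly bounded from $L^2(\Omega)$ to $H^1(U)$. The function $R_sf$ is the unique minimizer of $q_s-2\langle f,\cdot\rangle$.

Let $f_n\weak f$ in $L^2(\Omega)$. Then $q_{s_n}(R_{s_n}f_n)\le\|f_n\|_2^2$. By Theorem \ref{thm:main}, the sequence $R_{s_n}f_n$ is precompact in $H^1(U)$ and its limit points minimize $q_1-2\langle f,\cdot\rangle$. Hence $R_{s_n}f_n\to R_1f$ in $H^1(U)$. The same argument with $s_n\equiv1$ gives $R_1f_n\to R_1f$ in $H^1(U)$. Since the unit ball of $L^2(\Omega)$ is weakly sequentially compact,
\[
\|R_{s_n}-R_1\|_{L^2(\Omega)\to H^1(U)}\to0 .
\]
By polynomial approximation, $g(R_{s_n})\to g(R_1)$ in the operator norm of $L^2(\Omega)$, uniformly for $g$ in compact subsets of $C([0,1])$.

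Let $g_t(y):=y^{-1}e^{-t/y}$ and $\tilde g_t(y):=ye^{-t/y}$, both set to $0$ at $y=0$. The families $\{g_t\}_{t\in[\tau,T]}$ and $\{\tilde g_t\}_{t\in[0,T]}$ are compact in $C([0,1])$, and the spectral theorem gives
\[
e^{-t\Lop^k_s}=e^{\lambda t}R_s\,g_t(R_s),\qquad
q_s(e^{-t\Lop^k_s}f)=e^{2\lambda t}\langle g_{2t}(R_s)f,f\rangle,\qquad
e^{-t\Lop^k_s}R_s=e^{\lambda t}\tilde g_t(R_s).
\]
The first identity yields \eqref{eq:opnorm}, and the second the convergence of the energies for $t>0$. The third yields the convergence in $C([0,T];L^2(\Omega))$ for data of the form $u^n_0=R_{s_n}f$. The general case follows, because $R_1$ has dense range and $\|e^{-t\Lop^k_s}\|\le e^{\lambda t}$. This proves (i).

Under the assumption of (ii), $u_0\in\D_k$ by Theorem \ref{thm:main}. All the flows are then continuous on $[0,T]$ in the norms of their forms, hence in $H^1(U)$. They satisfy
\begin{equation}\label{eq:ede}
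\int_0^t\|\partial_tu^n\|_2^2\de t'+\G^k_{s_n}(u^n(t))=\G^k_{s_n}(u^n_0),
\end{equation}
and likewise for $u$. If $t_n\to t$ in $[0,T]$, then $u^n(t_n)\to u(t)$ in $L^2(\Omega)$ with energies bounded above. By Theorem \ref{thm:main}(i) the convergence holds in $H^1(U)$, and so $u^n\to u$ in $C([0,T];H^1(U))$. Finally, \eqref{eq:ede} with $t=T$ and (i) show that the norms of $\partial_tu^n$ in $L^2([0,T];L^2(\Omega))$ are bounded, which gives the weak convergence. If $\G^k_{s_n}(u^n_0)\to\G^k(u_0)$, these norms converge to that of $\partial_tu$, and the convergence is strong.
\end{proof}

\end{document}
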